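\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\MM}{\mathcal{M}_M}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Runs of Zeros and the Interior of Root Sets of Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\MM$ be the set of roots in the unit disk of power series with constant coefficient $1$ and integer coefficients of modulus at most $M$. Kewarth showed that nonreal roots of polynomials of this form are interior points of $\MM$. We show that twenty consecutive zero coefficients, anywhere in the series, already force this, for every $M$ and also at real multiple roots. For $M \geqslant 20$ two zeros are enough, which is optimal, while for $2 \leqslant M \leqslant 5$ they are not. We also prove that $\partial\MM$ has Hausdorff dimension less than two, and we extend Kewarth's theorem to arbitrary systems of planar similarities.
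\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $M \geqslant 1$, write $\mathbb{D}$ for the open unit disk, and put $E_M = \mathbb{Z} \cap [-M, M]$. We study:
\[
\MM = \Big\{ \lambda \in \mathbb{D} \;\Big|\; 1 + \sum_{j=1}^\infty p_j \lambda^j = 0 \text{ for some } p_j \in E_M \Big\}.
\]

The case $M=1$ goes back to \cite{BHa}. Bandt \cite{Ba} conjectured that the interior of $\mathcal{M}_1$ is dense away from the real axis. This was proved near the imaginary axis in \cite{SX} and in full in \cite{CKW}; for larger $M$ see \cite{EJS}, \cite{EJ}, \cite{E1}. The strongest result so far is due to Kewarth \cite[Theorem 1.1]{Ke}: if the series is a polynomial, then its nonreal roots in $\mathbb{D}$ are interior points of $\MM$.

A polynomial has an infinite run of zero coefficients. Our main result is that a run of bounded length does the same work.

\begin{theorem}
\label{runthm}
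Let $f(z) = 1 + \sum_{j=1}^\infty p_j z^j$ with $p_j \in E_M$, and let $\lambda \in \mathbb{D}$ be a nonreal root or a real multiple root of $f$. If twenty consecutive coefficients of $f$ vanish, then $\lambda \in \operatorname{int} \MM$. If $M \geqslant 20$, two consecutive zero coefficients suffice.
\end{theorem}

The separation estimate \cite[Theorem 4.4]{Ke} bounds the runs at a nonreal boundary point by a constant that depends on the point and comes from a compactness argument. Here the bound is explicit and independent of both $\lambda$ and $M$. Simple real roots have to be excluded, since $\MM$ is real near $1/(M+1)$, where polynomial roots accumulate.

One might hope that two zeros always suffice. This is false.

\begin{theorem}
\label{sharpthm}
For every $M$, some series as above with a zero coefficient has a root in $\partial \MM \setminus \mathbb{R}$. For $2 \leqslant M \leqslant 5$, some such series has two consecutive zero coefficients.
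\end{theorem}

Thus the least sufficient run length is exactly two for $M \geqslant 20$. We do not determine it for $M \leqslant 19$, and twenty is unlikely to be optimal there.

Our estimates stay uniform as $\lambda$ approaches the real axis, and this lets us bound the dimension of the whole boundary.

\begin{theorem}
\label{dimthm}
For every $M \geqslant 1$, the Hausdorff and packing dimensions of $\partial \MM$ are less than $2$.
\end{theorem}

It was known that $\partial \MM$ has zero area \cite[Theorem 1.3]{Ke}. For $M \geqslant 19$, and in a subregion for smaller $M$, \cite[Theorem D]{E3} gives a dimension gap on each compact set away from the real axis, with a gap that depends on the compact set.

The set $\MM$ is also the connectedness locus of the iterated function system $z \mapsto \lambda z + s$, $s = 0, \dots, M$. In these terms Kewarth's theorem says that exact overlaps keep the attractor connected when $\lambda$ moves. We show that this needs neither a common ratio nor collinear digits. Let $\Phi = (\varphi_1, \dots, \varphi_N)$ be contracting similarities of the plane, possibly reversing orientation, and write $\varphi_u$ for the composition along a word $u$. The \emph{overlap graph} of $\Phi$ joins $i \neq j$ when the identity is in the closure of the set of maps $\varphi_{iu}^{-1} \varphi_{jv}$. By \cite{BG} and \cite{Sc}, it has no edges exactly when the open set condition (OSC) holds.

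\begin{theorem}
\label{genthm}
Suppose the overlap graph of $\Phi$ is connected and the attractor of $\Phi$ does not lie in a line. Then every system of similarities sufficiently close to $\Phi$ has a connected attractor.
\end{theorem}

A polynomial root gives an edge between every two consecutive digits, so this contains Kewarth's theorem. Real roots show that lines must be excluded. Mere failure of the OSC is not enough when $N \geqslant 3$, as one sees by repeating a map at a point of $\partial \mathcal{M}_1$. For two maps we obtain analogues of all three main theorems of \cite{Ke}.

\begin{theorem}
\label{pairthm}
Let $\mathcal{P}$ be the set of $(\lambda, \mu) \in (\mathbb{D} \setminus \{0\})^2$ for which the attractor of $z \mapsto \lambda z$, $z \mapsto \mu z + 1$ is connected. Then $\mathcal{P}$ is the closure of its interior, $\partial \mathcal{P}$ has Lebesgue measure zero, and the OSC holds on $\partial \mathcal{P} \setminus \mathbb{R}^2$.
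\end{theorem}

As in \cite{SX} and \cite{Ke}, we work by showing that a difference set contains a neighbourhood of zero. The new step for theorem~\ref{runthm} is to find three explicit points of the attractor, each avoided by a path joining the other two. To pass to nearby parameters we thicken a possibly disconnected attractor by its own gap and show that the gap must shrink. That idea comes from the short hop lemma and the traps of \cite{CKW}. The case $M \geqslant 20$ is a short consequence of the self-covering parallelogram of \cite{EJ}.

\medskip
\noindent\textbf{AI Disclosure.}
This paper was written by an AI model. The proofs do not rely on machine computation.

\section{Preliminaries}

Closures and boundaries are relative to the parameter space, in which $\MM$ is closed. Put $r = 1/\sqrt{M+1}$. Let $\mathcal{B}$ be the set of power series with coefficients in $E_M$, and $\mathcal{B}_1$ the subset with constant coefficient $1$. Both are compact under coefficientwise convergence. We quote two facts, from \cite{So1} and \cite[Lemma 2.3]{Ke} respectively.

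\begin{lemma}
\label{knownlemma}
The annulus $r \leqslant |\lambda| < 1$ lies in $\MM$. Every nonreal root $\lambda$ of a series in $\mathcal{B}_1$ with $|\lambda| \leqslant r$ is simple.
\end{lemma}

To treat nonreal roots and real multiple roots together we use companion matrices; compare \cite{SS}. For $0 < |\lambda| < 1$ write $\rho = |\lambda|$ and $\alpha = |\arg \lambda| \in [0, \pi]$, and set:
\[
C_\lambda = \begin{pmatrix} 0 & -\rho^2 \\ 1 & 2\Re\lambda \end{pmatrix}, \qquad [h]_\lambda = h(C_\lambda) \begin{pmatrix} 1 \\ 0 \end{pmatrix} \in \mathbb{R}^2.
\]
If $[h]_\lambda = (x, y)$, then $x + yz$ is the remainder of $h$ modulo $(z-\lambda)(z-\overline{\lambda})$. Hence $[h]_\lambda = 0$ exactly when $\lambda$ is a nonreal root or a real multiple root of $h$. The map $(h, \lambda) \mapsto [h]_\lambda$ is continuous for $h \in \mathcal{B}$, and $[zh]_\lambda = C_\lambda [h]_\lambda$.

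Let $\sigma_j = \sin (j\alpha) / \sin \alpha$, taken as a limit when $\lambda$ is real, and let $s_j = \rho^{j-1} \sigma_j$. Then $|\sigma_j| \leqslant |j|$ and $[z^j]_\lambda = (-\rho^2 s_{j-1}, s_j)$. If $g = \sum g_j z^j \in \mathcal{B}_1$ and $[g]_\lambda = 0$, the first coordinate gives:
\begin{equation}
\label{firstcoord}
\rho^{-2} = \sum_{j \geqslant 2} g_j s_{j-1}.
\end{equation}
The right side is at most $M(1-\rho)^{-2}$, so $\rho^{-1} \leqslant 1 + \sqrt{M}$. In particular the following set is compact:
\[
\mathcal{K} = \{ 0 < |\lambda| \leqslant r \mid [g]_\lambda = 0 \text{ for some } g \in \mathcal{B}_1 \}.
\]
It contains $\partial \MM \setminus \mathbb{R}$ by lemma~\ref{knownlemma}. On $\mathcal{K}$ we have $M\rho^2 \leqslant 1 - \rho^2$ and $2\rho^2 \leqslant 1$.

\begin{lemma}
\label{prefixlemma}
Let $\lambda \in \mathcal{K}$ and $g \in \mathcal{B}_1$ with $[g]_\lambda = 0$. Then there is a least $m \geqslant 1$ with $g_m \neq -M$, and $m \leqslant 4$. If $m \geqslant 3$ then $m\alpha \leqslant \pi$.
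\end{lemma}

\begin{proof}
Let $G(z) = 1 - M\sum_{j \geqslant 1} z^j = (1 - (M+1)z)/(1-z)$. On $|z| = r$ we have $|G| = 1/r$. If $g_1 = \dots = g_4 = -M$, then on this circle:
\[
|g - G| \leqslant \frac{2Mr^5}{1-r} = 2(1+r)r^3 < \frac{1}{r}.
\]
By Rouch\'e's theorem $g$ has a single root in $|z| \leqslant r$, counted with multiplicity. This contradicts $[g]_\lambda = 0$, so $m \leqslant 4$.

Suppose $m \geqslant 3$ and let $Q(z) = 1 - Mz - Mz^2$. Then:
\[
|Q(\lambda)| \leqslant \frac{M\rho^3}{1-\rho} \leqslant \rho(1+\rho).
\]
For fixed $\rho$, the function $|Q(\rho e^{i\alpha})|^2$ is a concave quadratic in $\cos \alpha$. At $\alpha = \pi/3$ we have $|\Im Q| = \frac{\sqrt{3}}{2} M \rho(1+\rho)$, and when $M = 1$ also $\Re Q \geqslant \frac{7}{8} > \frac{1}{2}\rho(1+\rho)$. So $|Q| > \rho(1+\rho)$ there. At $\alpha = \pi$ we have $Q \geqslant 1 + \rho - \rho^2 \geqslant \rho(1+\rho)$. By concavity, either $\alpha < \pi/3$, or $\alpha = \pi$ and equality holds throughout. The second case forces $M = 1$, $\lambda = -1/\sqrt{2}$ and $g = (1-2z^2)/(1+z)$, whose roots are simple. Hence $\alpha < \pi/3$.

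Finally suppose $m = 4$ and $\alpha > 0$. Since $s_2 > 0$, equation \eqref{firstcoord} gives:
\[
3 \leqslant \rho^{-2} + M + Ms_2 \leqslant M \sum_{j \geqslant 3} |s_j| \leqslant \frac{M\rho^2}{(1-\rho)\sin\alpha} \leqslant \frac{1+\rho}{\sin \alpha}.
\]
Thus $\sin \alpha < 2/3$ and $\alpha < \pi/4$.
\end{proof}

\section{Difference Sets}

An \emph{address} is a power series $a$ with coefficients in $\{0, \dots, M\}$. Let $\bA_\lambda$ be the set of points $[a]_\lambda$. For a word $u$, the \emph{piece} $\bA_\lambda(u)$ consists of the points with an address beginning with $u$. The difference set is:
\[
\bD_\lambda = \bA_\lambda - \bA_\lambda = \{ [h]_\lambda \mid h \in \mathcal{B} \}.
\]

We start with a topological lemma. It is a form of the classical antipodal argument of Borsuk, and is close in spirit to Moore's theorem on triods \cite{Mo}.

\begin{lemma}
\label{looplemma}
Let $\Gamma : \mathbb{R}/3\mathbb{Z} \to \mathbb{R}^2$ be continuous, and put $x_k = \Gamma(k)$ and $\gamma_k = \Gamma([k+1, k+2])$ for $k = 1, 2, 3$. If the segment $[0, w]$ misses the six sets $\pm(\gamma_k - x_k)$, then $w = \Gamma(s) - \Gamma(t)$ for some $s, t$.
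\end{lemma}

\begin{proof}
Let $\Psi(s,t) = \Gamma(s) - \Gamma(t)$ on the torus $(\mathbb{R}/3\mathbb{Z})^2$. Consider the closed polygonal path:
\[
(0,1) \to (0,2) \to (1,2) \to (1,3) \to (2,3) \to (2,4) \to (3,4).
\]
The images of its edges under $\Psi$ are the six sets in the statement. Its second half is obtained from the first by exchanging $s$ and $t$, which changes the sign of $\Psi$. So the image loop has odd winding number about $0$, and hence about $w$. On the torus the path is homotopic to the diagonal, on which $\Psi$ is constant. Therefore $\Psi$ takes the value $w$.
\end{proof}

The three points will be extreme points of $\bA_\lambda$. We write $M^m$ for the digit $M$ repeated $m$ times.

\begin{lemma}
\label{extremelemma}
Let $\lambda$ and $m$ be as in lemma~\ref{prefixlemma}, and let $u$ be one of the words $00$, $M$, $0M^m$. There are a point $x \in \bA_\lambda(u)$ and a linear functional $\xi$ such that:
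\[
\xi(x - y) > |\xi(w)|
\]
whenever $w \in C_\lambda^{20} \bD_\lambda$ and $y$ lies in a piece $\bA_\lambda(u')$ with $|u'| = |u|$ and $u' \neq u$.
\end{lemma}

\begin{proof}
Let $\xi(x', y') = t_0 x' + \rho t_1 y'$. Then $\xi_j := \xi([z^j]_\lambda)$ equals $\rho^j t_j$, where $t_j = t_1 \sigma_j - t_0 \sigma_{j-1}$. Choose $(t_0, t_1)$ as follows.
\begin{enumerate}
\item For $u = 00$ take $(-1, -1)$, and for $u = M$ take $(1, 1)$.
\item For $u = 0M^2$ take $(-3, 1)$. Then $t_2 = 2\cos\alpha + 3 \geqslant 1$.
\item For $u = 0M^m$ with $m \neq 2$ take $(-1, 1)$. Since $m\alpha \leqslant \pi$, we have $t_j = \sin((j - \frac{1}{2})\alpha)/\sin(\frac{\alpha}{2}) \geqslant 1$ for $1 \leqslant j \leqslant m$.
\end{enumerate}
In every case, for $j < |u|$ we have $t_j \geqslant 1$ if $u_j = M$ and $t_j \leqslant -1$ if $u_j = 0$. Let $x$ have the address whose digit is $M$ where $\xi_j > 0$ and $0$ elsewhere. This address begins with $u$, and $\xi(x - y) \geqslant \beta := \min_{j < |u|} |\xi_j|$ for all $y$ as in the statement.

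Let $j \geqslant 1$. In cases (1) and (3) we have $\beta \geqslant \rho^4$ and $|t_j| \leqslant 2j$. In case (2) we have $\beta \geqslant \rho^2 \geqslant 2\rho^4$ and $|t_j| \leqslant 4j$. So $|\xi_j| \leqslant 2j\rho^{j-4} \beta$ always, and:
\[
\frac{|\xi(w)|}{\beta} \leqslant 2M \sum_{j \geqslant 20} j \rho^{j-4} \leqslant \frac{2M}{(M+1)^8} \sum_{i \geqslant 0} (20+i) 2^{-i/2} < \frac{2 \cdot 77}{256} < 1. \qedhere
\]
\end{proof}

Given $\lambda \in \mathcal{K}$, fix a norm on $\mathbb{R}^2$ for which $\|C_\lambda\| < 1$. Then $\|C_\mu\| < 1$ for $\mu$ near $\lambda$, and for such $\mu$ we define the \emph{gap}:
\[
\delta(\mu) = \min_{g \in \mathcal{B}_1} \| [g]_\mu \|.
\]
It is continuous and vanishes at $\lambda$. If $\delta(\mu) = 0$ then $\mu \in \MM$.

\begin{proposition}
\label{coverprop}
Let $\lambda \in \mathcal{K}$. Let $L = 20$, or let $L = 2$ and $M \geqslant 20$. There are an open set $W \supseteq C_\lambda^L \bD_\lambda$ and a neighbourhood $U$ of $\lambda$ such that $\dist(w, \bD_\mu) \leqslant \delta(\mu)$ for all $w \in W$ and $\mu \in U$.
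\end{proposition}

\begin{proof}
First let $L = 20$ and suppose the claim fails. Then there are $\mu_i \to \lambda$, $w_i \to w \in C_\lambda^{20} \bD_\lambda$ and numbers $\eta_i$ with:
\[
\delta(\mu_i) < 2\eta_i < \dist(w_i, \bD_{\mu_i}).
\]
Since $w \in \bD_\lambda$ we have $\eta_i \to 0$. Let $g^{(i)}$ attain $\delta(\mu_i)$. Along a subsequence $g^{(i)} \to g$, where $[g]_\lambda = 0$ and every $g^{(i)}$ agrees with $g$ up to degree four. The substitution $h(z) \mapsto h(-z)$, $\mu \mapsto -\mu$, $(x,y) \mapsto (x,-y)$ preserves the problem, so we may assume $g_1 \leqslant 0$. Let $m$ be as in lemma~\ref{prefixlemma}.

Fix $i$, and let $N(u)$ be the open $\eta_i$-neighbourhood of $\bA_{\mu_i}(u)$. Call two words of length $n$ \emph{linked} if their difference, as polynomials, is congruent to $z^j g^{(i)}$ modulo $z^n$ for some $j$. Linked words extend to addresses differing by $z^j g^{(i)}$. Their pieces are therefore at most $\delta(\mu_i)$ apart, and their sets $N(\cdot)$ meet. In particular $uk$ and $u(k+1)$ are linked for each digit $k < M$. Since $N(u)$ is connected for all long words, downward induction shows that every $N(u)$ is connected. Hence so is $N^* = N(1) \cup \dots \cup N(M)$.

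Apply lemma~\ref{extremelemma} to the words $00$, $M$, $0M^m$, in this order, and let $x_1, x_2, x_3 \in \bA_{\mu_i}$ be the points with the three addresses obtained. We join them by three paths.
\begin{enumerate}
\item The word $0M$ is linked to the word with digits $1$ and $M + g_1$. So some path $\gamma_1$ joins $x_2$ to $x_3$ in $N^* \cup N(0M)$.
\item Some path $\gamma_2$ joins $x_3$ to $x_1$ in $N(0)$.
\item For $0 \leqslant j < m$, the set $N_j = \bigcup_{k < M} N(0M^j k)$ is connected. If $j \leqslant m-2$ then $g_1 = -M$, so $0M^j(M-1)M$ is linked to $0M^{j+1}0$, and $N_j$ meets $N_{j+1}$. Write $g_m = b - a$ with $a = \max(0, -g_m) < M$. Then $0M^{m-1}a$ is linked to $10^{m-1}b$, so $N_{m-1}$ meets $N^*$. Hence some path $\gamma_3$ joins $x_1$ to $x_2$ in $N_0 \cup \dots \cup N_{m-1} \cup N^*$.
\end{enumerate}
For each $k$, the path $\gamma_k$ stays within $\eta_i$ of the pieces whose words have the same length as the $k$th word and differ from it. Lemma~\ref{extremelemma} and continuity now show that $[0, w_i]$ misses $\pm(\gamma_k - x_k)$ for large $i$. By lemma~\ref{looplemma}, $\dist(w_i, \bD_{\mu_i}) < 2\eta_i$, a contradiction.

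Now let $M \geqslant 20$ and $L = 2$. We use the following version of the parallelogram of \cite{EJ}:
\[
\mathcal{R}_\mu = \{ (x,y) \mid |x| < M + \tfrac{1}{2}, \ |y| < M + \tfrac{1}{2} - |\mu|^{-1} \}.
\]
We have $\rho^{-2} + 2\rho^{-1} \leqslant M + 4\sqrt{M} + 3 < 2M + 1$, so $|\mu|^{-2} + 2|\mu|^{-1} < 2M+1$ for $\mu$ near $\lambda$. Given $(x,y) \in \mathcal{R}_\mu$, let $p \in E_M$ be an integer nearest to $x$ and write $(x,y) = (p, 0) + C_\mu(x', y')$. Then $|y'| \leqslant \frac{1}{2}|\mu|^{-2}$ and $|x'| \leqslant |y| + |\mu|^{-1}$, so $(x', y') \in \mathcal{R}_\mu$. Iterating gives $\mathcal{R}_\mu \subseteq \bD_\mu$.

Since $\rho \leqslant 1/\sqrt{21}$, every $(x, y) \in C_\lambda^2 \bD_\lambda$ satisfies:
\[
|x| \leqslant \frac{M\rho^2}{(1-\rho)^2} < 2, \qquad |y| \leqslant \frac{M}{(1-\rho)^2} - M < \frac{2M}{3} < M - \frac{1}{2} - \sqrt{M}.
\]
Thus $C_\lambda^2 \bD_\lambda$ is a compact subset of $\mathcal{R}_\lambda$, and a small neighbourhood $W$ of it lies in $\mathcal{R}_\mu$ for all $\mu$ near $\lambda$.
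\end{proof}

\section{Runs of Zero Coefficients}

We now turn proposition~\ref{coverprop} into a test for membership in $\MM$.

\begin{corollary}
\label{testcor}
Let $W$ and $U$ be as in proposition~\ref{coverprop}, and let $P \in \mathcal{B}_1$ be a polynomial of degree less than $n$. If $\mu \in U$ and $-C_\mu^{-n} [P]_\mu \in W$, then $\mu \in \MM$.
\end{corollary}

\begin{proof}
There is $h \in \mathcal{B}$ with $\| C_\mu^{-n}[P]_\mu + [h]_\mu \| \leqslant \delta(\mu)$. As $P + z^n h \in \mathcal{B}_1$, this gives $\delta(\mu) \leqslant \|C_\mu\|^n \delta(\mu)$. Hence $\delta(\mu) = 0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{runthm}]
By lemma~\ref{knownlemma} we may assume $|\lambda| \leqslant r$, so that $\lambda \in \mathcal{K}$. Write $f = P + z^{n+L}h$ with $\deg P < n$ and $h \in \mathcal{B}$. Then $-C_\lambda^{-n}[P]_\lambda = C_\lambda^L [h]_\lambda \in W$. Since $W$ is open, corollary~\ref{testcor} applies to every $\mu$ near $\lambda$.
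\end{proof}

Our counterexamples lie near the quadratic parameters used in \cite{E2} and \cite{E3}. We transfer a boundary point of a difference set to the parameter plane, in the manner of \cite{So2} and \cite{E3}. Fix $2 \leqslant M \leqslant 5$ and let $\lambda = \rho e^{i\alpha}$ be the root in the upper half plane of:
\[
q(z) = 1 - (M+1)z + 2Mz^2.
\]
Then $\rho^2 = 1/(2M)$ and $0 < \alpha < \pi/2$. Let $v = \sum v_j z^j$, where $v_j = M$ if $\sin((j + \frac{1}{2})\alpha) \geqslant 0$ and $v_j = -M$ otherwise. This sequence begins with $M, M$ and is not eventually constant. Let $F_k$ be the series with coefficients:
\[
1,\ -M,\ \underbrace{M, \dots, M}_{k},\ 0,\ 0,\ -M,\ -1,\ 1,\ v_0,\ v_1,\ \dots
\]
Write $F_k = P_k + z^n v$ with $n = k+7$. The limit of the $F_k$ is $F = q/(1-z)$.

\begin{lemma}
\label{uniquelemma}
Suppose $\mu_k = \lambda + O(\rho^k)$ and $F_k(\mu_k) = o(\rho^k)$. For large $k$, every series in $\mathcal{B}_1$ vanishing at $\mu_k$ agrees with $F_k$ in its first $n$ coefficients.
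\end{lemma}

\begin{proof}
Let $a \in \mathcal{B}$, and let $b$ be an integer series with $|a_i - b_i| \leqslant M$ and $b(\lambda) = 0$. Then $c = b/q$ is an integer series, holomorphic in $\mathbb{D}$. Expanding $1/q$ in $|z| > \rho$ gives $c_i = \frac{1}{2M} \sum_{j \geqslant 1} s_j b_{i+1+j}$, so $|c_i| \leqslant \sum_{j \geqslant 1} |s_j|$. This sum is at most $(1-\rho)^{-2} < 3$ for $M \geqslant 3$, and at most $1 + \frac{3}{4} + \frac{2}{\sqrt{7}} < 3$ for $M = 2$. Hence $|c_i| \leqslant 2$. With $c_{-1} = c_{-2} = 0$ we have:
\[
b_i = c_i - (M+1)c_{i-1} + 2Mc_{i-2}, \qquad |b_i| \leqslant 2M.
\]
It follows that $c_i$ and $c_{i+1}$ never have opposite signs. If $c_i = 2$, then $c_{i+1} = 0$ would make $b_{i+2} > 2M$, and $c_{i+1} = 1$ would make $c_{i+2} < 0$. So $c$ stays equal to $2$, and $a$ is eventually equal to $M$. The case $c_i = -2$ is symmetric.

Assume now that $a$ is not eventually equal to $M$ or to $-M$. Then each pair $(c_{i-1}, c_i)$ is, up to sign, one of $\mathsf{O} = (0,0)$, $\mathsf{X} = (0,1)$, $\mathsf{Y} = (1,1)$, $\mathsf{Z} = (1,0)$. Apart from $\mathsf{O} \to \mathsf{O}$, the possible steps, labelled by $b_i$, are the following and their negatives:
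\begin{gather*}
\mathsf{O} \xrightarrow{1} \mathsf{X}, \quad \mathsf{X} \xrightarrow{-M} \mathsf{Y}, \quad \mathsf{X} \xrightarrow{-M-1} \mathsf{Z}, \quad \mathsf{Y} \xrightarrow{M} \mathsf{Y}, \\
\mathsf{Y} \xrightarrow{M-1} \mathsf{Z}, \quad \mathsf{Z} \xrightarrow{2M} \mathsf{O}, \quad \mathsf{Z} \xrightarrow{2M-1} -\mathsf{X}.
\end{gather*}
Taking $a = 0$ shows that $F$ is the only series in $\mathcal{B}_1$ vanishing at $\lambda$.

Suppose that, for infinitely many $k$, some $G_k \in \mathcal{B}_1$ vanishes at $\mu_k$ and first differs from $F_k$ at an index $j = j(k) < n$. Then $G_k \to F$, so $j \geqslant 2$ for large $k$. Since $(\mu_k/\lambda)^k \to 1$, the value of $z^{-j}(F_k - G_k)$ at $\mu_k$ tends to zero. Along a subsequence these series converge to some $b$, and the coefficients of $F_k$ from index $j$ onwards converge to some $a$. We have $b_0 \neq 0$, $b(\lambda) = 0$ and $|a_i - b_i| \leqslant M$.

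If $j \leqslant k$ along the subsequence, then $b_0 > 0$ and $b_1 \geqslant 0$. This is impossible, because $b_1 = c_1 - (M+1)b_0 < 0$. So we may assume that $a$ starts at one of the first six entries of $M, 0, 0, -M, -1, 1, v_0, v_1, \dots$. The table lists the states reachable after each entry by a walk that leaves $\mathsf{O}$ at one of these six entries and obeys $|a_i - b_i| \leqslant M$.
\[
\begin{array}{r|l@{\qquad\qquad}r|l}
\text{entry} & \text{states} & \text{entry} & \text{states} \\ \hline
M & \mathsf{X} & -1 & \pm\mathsf{X}, -\mathsf{Y}, \pm\mathsf{Z} \\
0 & \pm\mathsf{X}, \mathsf{Y} & 1 & \pm\mathsf{X}, -\mathsf{Y}, -\mathsf{Z} \\
0 & \pm\mathsf{X}, \pm\mathsf{Y}, \mathsf{Z} & v_0 = M & -\mathsf{Y}, -\mathsf{Z} \\
-M & -\mathsf{X}, \pm\mathsf{Y}, \pm\mathsf{Z} & v_1 = M & \text{none}
\end{array}
\]
The left half is read first. No walk returns to $\mathsf{O}$ and none continues past $v_1$, so $b$ cannot exist.
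\end{proof}

\begin{proof}[Proof of theorem~\ref{sharpthm}]
For any $M$, the series $1 + Mz^2 - Mz^4 + Mz^6 - \cdots$ vanishes at $ir$. For $0 < t < r$, every series in $\mathcal{B}_1$ has real part at least $1 - Mt^2/(1-t^2) > 0$ at $it$. So $ir \in \partial \MM$, which proves the first claim.

For the second, let $D_\mu = \{ h(\mu) \mid h \in \mathcal{B} \}$. The function $\Im(e^{i\alpha/2} z)$ attains its maximum on $D_\lambda$ at $v(\lambda)$. So there are $y_k \to v(\lambda)$ with $\dist(y_k, D_\lambda) = 1/k$. Since $\lambda$ is a simple root of $F$, Rouch\'e's theorem gives a root $\lambda_k$ of $F_k$ and a root $\nu_k$ of $P_k + z^n y_k$, both within $O(\rho^k)$ of $\lambda$. We have $F_k(\nu_k) = \nu_k^n (v(\nu_k) - y_k) = o(\rho^k)$, and hence $|\nu_k - \lambda_k| = o(\rho^k)$. Thus lemma~\ref{uniquelemma} applies to any choice of $\mu_k$ on the segment $[\lambda_k, \nu_k]$.

If $\nu_k \in \MM$ for a large $k$, the lemma gives $y_k \in D_{\nu_k}$. But $D_{\nu_k}$ lies within $O(\rho^k)$ of $D_\lambda$, so this is impossible. As $\lambda_k \in \MM$, the segment contains a nonreal point of $\partial \MM$. By the lemma, a series vanishing there begins with $P_k$ and so has two consecutive zero coefficients.
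\end{proof}

\section{Hausdorff Dimension of the Boundary}

As in \cite[Lemma 6.1]{Ke} and \cite{E3}, we find parts of the interior at every scale near a boundary point. We use ellipses adapted to $\lambda$ in place of disks, which keeps the constants from degenerating at the real axis.

For nonreal $\lambda$ define a norm on $\mathbb{C}$ by $|x + y\lambda|_\lambda = (x^2 + y^2)^{1/2}$, where $x, y \in \mathbb{R}$. Then $|h(\lambda)|_\lambda$ is the Euclidean length of $[h]_\lambda$, and multiplication by $\lambda$ corresponds to $C_\lambda$.

\begin{lemma}
\label{uniformlemma}
There are constants $\epsilon \in (0,1)$, $R$, $k$ and an open set $U^* \supseteq \mathcal{K}$, depending only on $M$, with the following properties. Put $\kappa = \epsilon/(4R+4)$.
\begin{enumerate}
\item If $\mu \in U^*$ is nonreal and $|\mu^{-n} P(\mu)|_\mu < \epsilon$ for a polynomial $P \in \mathcal{B}_1$ of degree less than $n$, then $\mu \in \MM$.
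\item If $\lambda \in \mathcal{K}$ is nonreal, then $|h(\lambda)|_\lambda \leqslant R$ for $h \in \mathcal{B}$, and $|\lambda^k \zeta|_\lambda \leqslant \frac{\kappa}{2} |\zeta|_\lambda$ for $\zeta \in \mathbb{C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover the compact set $\mathcal{K}$, including its real points, by finitely many open sets $U$ from proposition~\ref{coverprop}. Each corresponding $W$ contains a ball about $0$, so corollary~\ref{testcor} gives (1). Part (2) follows from $|s_j| \leqslant j r^{j-1}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{dimthm}]
Consider the pairs $(\lambda, f)$ with $\lambda \in \partial \MM \setminus \mathbb{R}$, $f \in \mathcal{B}_1$ and $f(\lambda) = 0$. Fix one such pair $(\lambda_0, f_0)$. By lemma~\ref{knownlemma}, $a = f_0'(\lambda_0) \neq 0$. Choose a neighbourhood of this pair on which $\lambda$ stays away from $\mathbb{R}$ and:
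\[
|(f'(\lambda)/a - 1)\zeta|_\lambda < \epsilon/4 \quad \text{whenever } |\zeta|_\lambda \leqslant R+1.
\]
Let $X$ be the set of $\lambda$ occurring in this neighbourhood. Countably many such sets cover $\partial \MM \setminus \mathbb{R}$. So it suffices to bound the upper box dimension of $X$ by a constant less than $2$ that depends only on $M$.

For $\lambda \in X$ let $G_n(\lambda) = \{ a^{-1} \lambda^n \zeta \mid |\zeta|_\lambda < R+1 \}$. Then $G_{n+k}(\lambda) \subseteq \frac{\kappa}{2} G_n(\lambda)$. For large $n$, uniformly on $X$, two further facts hold.

First, if $\lambda + G_n(\lambda)$ meets $\lambda' + G_n(\lambda')$, then $G_n(\lambda') \subseteq 2G_n(\lambda)$. Indeed $|\lambda - \lambda'| = O(r^n)$, so $(\lambda'/\lambda)^n$ and the ratio of the two norms both tend to $1$.

Second, $\lambda + G_n(\lambda)$ contains an ellipse $\nu + 2\kappa G_n(\lambda)$ disjoint from $X$. To see this, write $f = P + z^n h$ with $\deg P < n$. For $\mu = \lambda + a^{-1}\lambda^n \zeta$ with $|\zeta|_\lambda < R+1$ we have:
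\[
\mu^{-n} P(\mu) = \mu^{-n} f(\mu) - h(\mu) = \frac{f'(\lambda)}{a} \zeta - h(\lambda) + o(1).
\]
By lemma~\ref{uniformlemma}, the open ellipse given by $|\zeta - h(\lambda)|_\lambda < \epsilon/2$ lies in $\MM$, and so misses $X$.

Let $X_n = \bigcup_{\lambda \in X} (\lambda + G_n(\lambda))$, so that $X_{n+k} \subseteq X_n$. The smaller ellipse $\nu + \kappa G_n(\lambda)$ misses $X_{n+k}$, since otherwise the first fact would put a point of $X$ in $\nu + 2\kappa G_n(\lambda)$. Take a maximal disjoint family of ellipses $\lambda_i + G_n(\lambda_i)$. By the first fact, the ellipses $\lambda_i + 5G_n(\lambda_i)$ cover $X_n$. Therefore:
\[
\operatorname{area}(X_n \setminus X_{n+k}) \geqslant \kappa^2 \sum_i \operatorname{area} G_n(\lambda_i) \geqslant \frac{\kappa^2}{25} \operatorname{area} X_n.
\]
It follows that $\operatorname{area} X_n = O((1 - \kappa^2/25)^{n/k})$. On the other hand, $X_n$ contains a neighbourhood of $X$ whose radius is a fixed multiple of $(1+\sqrt{M})^{-n}$. Hence the upper box dimension of $X$ is at most:
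\[
2 + \frac{\log(1 - \kappa^2/25)}{k \log(1 + \sqrt{M})} < 2. \qedhere
\]
\end{proof}

\section{Arbitrary Systems of Similarities}

Let $\Phi$ have attractor $A$, and write $\ell(g)$ for the ratio of a similarity $g$. A \emph{piece} is now a set $\varphi_u A$. Let $\Delta$ be the least number such that the graph joining $i$ and $j$ when $\dist(\varphi_i A, \varphi_j A) \leqslant \Delta$ is connected. Let $K$ be the closed $\Delta/2$-neighbourhood of $A$. Then $\varphi_i K \subseteq K$.

By induction on $n$, any two points of $A$ are joined by a chain in $A$ with steps at most $\max(\Delta, \max_i \ell(\varphi_i)^n \diam A)$. So $K$ is connected, and $A$ is connected exactly when $\Delta = 0$. Primes will denote the same objects for a nearby system $\Phi'$. If $A$ is connected, then $K' \to A$ in the Hausdorff metric as $\Phi' \to \Phi$. We let $\ell_0 > 0$ be a lower bound for the ratios of the maps in all systems near $\Phi$.

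We quote \cite[Lemma 3.3]{Ke}.

\begin{lemma}
\label{kelemma}
Let compact connected sets $K_n \subseteq \mathbb{C}$ converge to a compact set $A$ in the Hausdorff metric. Suppose $K_n \cap (K_n + v_n) = \emptyset$, where $v_n \neq 0$, $v_n \to 0$ and $v_n/|v_n| \to u$. Then every line parallel to $u$ meets $A$ in a connected or empty set.
\end{lemma}

The next lemma extends \cite[Lemma 3.4]{Ke}, whose proof relies on rotation, to all self-similar sets.

\begin{lemma}
\label{slicelemma}
Suppose $A$ is connected, does not lie in a line, and meets every line in some fixed direction in a connected or empty set. Then $A$ has nonempty interior.
\end{lemma}

\begin{proof}
Take the direction to be horizontal and suppose the interior is empty. Let $\omega > 0$ be the least width of $A$. The projection of $\varphi_u A$ to the vertical axis, which we call its \emph{range}, is an interval of length at least $\omega \ell(\varphi_u)$.

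The ranges of two disjoint pieces cannot share a nontrivial interval $I$. Otherwise each slice of $A$ over $I$ contains a segment of a fixed length, and hence contains $J + iy$ for one of finitely many intervals $J$. The closed sets $\{ y \mid J + iy \subseteq A \}$ then cover $I$, so one has interior, and so does $A$.

If $A$ contained a horizontal segment, we could take three disjoint pieces meeting it. Two of them would extend to the same side of the segment, which we have just excluded. So $A$ is the graph of a function $x = \psi(y)$ on an interval.

Let $0 < y' - y < \omega$. Cover $A$ by finitely many pieces with ratios in $((y'-y)/\omega, (y'-y)/(\omega \ell_0)]$. Any range that meets $[y, y']$ contains $y$ or $y'$. So some range containing $y$ meets some range containing $y'$, and the corresponding pieces meet. Thus $|\psi(y) - \psi(y')| \leqslant 2(y'-y)\diam A/(\omega \ell_0)$, and $\psi$ is Lipschitz. At a point of differentiability, small pieces $\varphi_u A$ through that point have width $o(\ell(\varphi_u))$. This contradicts $\omega > 0$.
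\end{proof}

When there is interior we argue as in Newhouse's gap lemma \cite{Ne}.

\begin{lemma}
\label{gaplemma}
If $A$ has nonempty interior, then $A' \cap gA' \neq \emptyset$ for all $\Phi'$ near $\Phi$ and all similarities $g$ near the identity.
\end{lemma}

\begin{proof}
Let $B = B(z_0, b) \subseteq A$, and choose $R$ with $A' \subseteq B(z_0, R)$ for all $\Phi'$ near $\Phi$. Fix $0 < \tau < \ell_0$ with $R\tau/\ell_0 < b/2$, and assume $A'$ is within $\tau b/2$ of $A$ in the Hausdorff metric. Call a pair of similarities $(g, h)$ \emph{good} if $h(z_0) \in gB$ and $\tau \ell(g) < \ell(h) \leqslant \ell(g)$.

For a good pair, $h(z_0)$ is within $b\,\ell(h)/2$ of $g(x)$ for some $x \in A'$. Choose a word $u$ with $x \in \varphi_u' A'$ and $\tau \ell(h) < \ell(g\varphi_u') \leqslant \tau \ell(h)/\ell_0$. Then $|g\varphi_u'(z_0) - g(x)| < b\,\ell(h)/2$, so $(h, g\varphi_u')$ is good.

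If $g$ is near the identity, then $(\mathrm{id}, g)$ or $(g, \mathrm{id})$ is good. Iterating the step above gives subsets of $A'$ and of $gA'$ whose distance tends to zero.
\end{proof}

\begin{proposition}
\label{stableprop}
Suppose $A$ is connected and does not lie in a line. There are open neighbourhoods $\mathcal{U}$ of $\Phi$ and $\mathcal{V}$ of the identity with the following property. Let $\Phi' \in \mathcal{U}$, and join $i \neq j$ when $(\varphi'_{iu})^{-1} \varphi'_{jv} \in \mathcal{V}$ for some words $u, v$. If this graph is connected, then so is $A'$.
\end{proposition}

\begin{proof}
We claim that $K' \cap gK' \neq \emptyset$ for all $\Phi'$ near $\Phi$ and all $g$ near the identity. Granting this, each edge gives $\varphi_i' K' \cap \varphi_j' K' \neq \emptyset$, and so $\dist(\varphi_i' A', \varphi_j' A') \leqslant \max_k \ell(\varphi_k') \Delta'$. Hence $\Delta' \leqslant \max_k \ell(\varphi_k') \Delta'$, and $\Delta' = 0$.

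Suppose the claim fails along $\Phi_n \to \Phi$ and $g_n \to \mathrm{id}$, with corresponding sets $A_n$ and $K_n$. By lemma~\ref{gaplemma}, $A$ has empty interior. For large $n$ the map $g_n$ preserves orientation. Let $\eta_n > 0$ be the maximum of $|g_n(z) - z|$ on $A_n$, attained at $x_n$. Then $\eta_n \to 0$, and the multiplier of $g_n$ is $1 + O(\eta_n)$.

Choose a composition $\theta_n$ of maps of $\Phi_n$ with $x_n \in \theta_n A_n$ and $\ell(\theta_n)$ comparable to $\sqrt{\eta_n}$. Put $h_n = \theta_n^{-1} g_n \theta_n$ and $y_n = \theta_n^{-1}(x_n) \in A_n$. Since $\theta_n K_n \subseteq K_n$, we have $K_n \cap h_n K_n = \emptyset$. Moreover:
\[
h_n(z) = y_n + v_n + a_n(z - y_n),
\]
where $|v_n|$ is comparable to $\sqrt{\eta_n}$ and $a_n = 1 + O(\eta_n)$. Thus $\epsilon_n = (a_n - 1)/v_n \to 0$. Define:
\[
\Lambda_n(z) = y_n + \epsilon_n^{-1} \log(1 + \epsilon_n(z - y_n)),
\]
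with $\Lambda_n = \mathrm{id}$ if $\epsilon_n = 0$. On any fixed disk these maps are eventually injective and tend to the identity. From $1 + \epsilon_n(h_n(z) - y_n) = a_n(1 + \epsilon_n(z - y_n))$ we get $\Lambda_n \circ h_n = \Lambda_n + v_n'$, with $v_n' = v_n(1 + o(1))$.

So the connected sets $\Lambda_n(K_n)$ converge to $A$ and are disjoint from their translates by $v_n'$. Along a subsequence lemma~\ref{kelemma} applies, and then lemma~\ref{slicelemma} shows that $A$ has interior. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{genthm}]
An edge of the overlap graph gives $\varphi_i A \cap \varphi_j A \neq \emptyset$, so $A$ is connected. For each edge choose words with $\varphi_{iu}^{-1} \varphi_{jv} \in \mathcal{V}$. These finitely many conditions persist for $\Phi'$ near $\Phi$, and proposition~\ref{stableprop} applies.
\end{proof}

\begin{proof}[Proof of theorem~\ref{pairthm}]
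Write $\varphi_0(z) = \lambda z$ and $\varphi_1(z) = \mu z + 1$. The attractor contains $0$, $1$, $\lambda$ and $1 + \mu$, so it lies in a line only if $(\lambda, \mu) \in \mathbb{R}^2$. With two maps, failure of the OSC makes the overlap graph connected. Thus theorem~\ref{genthm} gives the OSC on $\partial \mathcal{P} \setminus \mathbb{R}^2$.

The set $\mathcal{P}$ is closed. Let $p = (\lambda, \mu) \in \mathcal{P}$, and choose infinite words $u = 0\dots$ and $v = 1\dots$ that code the same point at $p$. The difference $h$ of the points coded by $v$ and $u$ is holomorphic on $\mathbb{D}^2$, with $h(0) = 1$ and $h(p) = 0$. Its zero set near $p$ is a complex curve in $\mathcal{P}$, so $p$ is a limit of points of $\mathcal{P} \setminus \mathbb{R}^2$. It remains to show, for $p \notin \mathbb{R}^2$ and all small $\epsilon$, that $\mathcal{P}$ contains a ball of radius comparable to $\epsilon$ within $O(\epsilon)$ of $p$. Then $p$ is a limit of interior points and is not a Lebesgue density point of $\partial \mathcal{P}$.

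Let $k$ be the order of vanishing of $h$ at $p$, and write $a_U$ for the multiplier of $\varphi_U$. Take $\eta > 0$ so that $z \mapsto az + b$ lies in $\mathcal{V}$ whenever $|a - 1| < \eta$ and $|b| < \eta$. Choose prefixes of $u$ and $v$ whose multipliers at $p$ have modulus comparable to $\epsilon^k$. Their quotient belongs to the group generated by $\lambda$ and $\mu$, and lies in a fixed compact annulus. The part of the group in that annulus is totally bounded, and each of its elements is a quotient of two multipliers. So by appending words from a fixed finite list we get words $U = 0\dots$ and $V = 1\dots$ with $|a_V/a_U - 1| < \eta/2$ at $p$. Put $H = \varphi_V(0) - \varphi_U(0)$.

These words have length $O(\log(1/\epsilon))$. For fixed $B$, their multipliers therefore change by a factor $1 + o(1)$ on the ball of radius $3B\epsilon$ about $p$. On this ball $|H - h| \leqslant C\epsilon^k$ for small $\epsilon$, with $C$ independent of $B$. Restrict to a complex line through $p$ on which $h$ has order exactly $k$. If $B$ is large, Rouch\'e's theorem gives a zero $p'$ of $H$ within $B\epsilon$ of $p$. Since $H = O(\epsilon^k)$ on the larger ball, Cauchy's estimate gives $|H| < \eta |a_U|$ on a ball about $p'$ of radius comparable to $\epsilon$. There the map $\varphi_U^{-1} \varphi_V(z) = (a_V z + H)/a_U$ lies in $\mathcal{V}$, so this ball lies in $\mathcal{P}$ by proposition~\ref{stableprop}.
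\end{proof}

\end{document}
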